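# A winding-number proof of the self-linking formula for braids in planar open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kawamuro's formula for the self-linking number of a null-homologous braid in a planar open book. On each page we write down a rational function with a zero at each strand and a prescribed order at each hole. A level set of its argument is a Seifert surface, and every term of the formula is a winding number. The proof shows that the formula holds for every Seifert surface.

## 1. The theorem

### The open book

Let $D\subset\mathbb C$ be a closed round disc. Let $H_2,\dots,H_r$ be disjoint closed round discs in its interior, with centres $p_2,\dots,p_r$, and put $S=D\setminus\bigcup_j\operatorname{int}H_j$. With the boundary orientation of $S$, the circle $\gamma_1=\partial D$ runs counterclockwise and the circles $\gamma_j=\partial H_j$ run clockwise. Unless stated otherwise, the index $j$ runs over $2,\dots,r$.

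Let $\phi$ be a diffeomorphism of $S$ that is the identity near $\partial S$, and put
$$
M=S\times[0,1]/\!\sim,\qquad (x,1)\sim(\phi(x),0),\qquad (x,\tau)\sim(x,0)\ \text{ for }x\in\partial S .
$$
Give $M$ the product orientation. The binding is $B=\gamma_1\cup\dots\cup\gamma_r$.

For $i\ge2$, let $d_i\subset S$ be an arc joining $\gamma_1$ and $\gamma_i$, oriented towards $\gamma_i$. Define integers $t_{ij}$ by
$$
[d_i-\phi(d_i)]=\sum_j t_{ij}[\gamma_j]\quad\text{in }H_1(S;\mathbb Z).
$$
The orientation of $d_i$ fixes the sign of $t_{ij}$. With our choice, a right-handed Dehn twist about a curve enclosing $H_i$ and $H_j$ contributes $+1$. This is the sign used in [K]; see [K, Lemma 4.1].

### The braid

Fix base points $x_1,\dots,x_n$ in the interior of a round collar of $\gamma_1$ on which $\phi$ is the identity. Let $b\subset M\setminus B$ be a smooth closed $n$-braid with strands $(z_k(\tau),\tau)$, $1\le k\le n$, that begin and end at the base points. It is represented by a word in the standard generators:

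* $\sigma_m$ exchanges $x_m$ and $x_{m+1}$ by a counterclockwise half turn, inside a disc in $S$ that contains no other base point;
* $\rho_j$ moves $x_n$ counterclockwise along a simple loop that encloses $H_j$, but no other hole and no other base point.

Let $a_\sigma$ be the total exponent of the letters $\sigma_m$, and let $a_j=a_{\rho_j}$ be the total exponent of $\rho_j$. If $b$ is null-homologous, then the system
$$
a_j=\sum_{i=2}^r s_i\,t_{ij}\qquad(2\le j\le r)\tag{1}
$$
has an integer solution. This is standard, and it also follows from part (B) of the theorem.

### The self-linking number

Let $\xi=\ker\alpha$ be a positive contact structure supported by the open book. Thus $\alpha>0$ on $B$, and $d\alpha>0$ on the interior of each page. Equivalently, $\alpha>0$ on $B$ and the Reeb field $R$ satisfies $d\tau(R)>0$ on $M\setminus B$.

The self-linking number of a braid means that of a braid-isotopic link positively transverse to $\xi$. A braid isotopy extends to an ambient isotopy that preserves each page and is fixed near $B$. Pulling $\alpha$ back, we may therefore assume that $b$ itself is positively transverse to $\xi$.

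For a Seifert surface $\Sigma$ of $b$, the definition is
$$
sl(b,[\Sigma])=b^u\cdot\Sigma ,
$$
where $b^u$ is the push-off of $b$ along a nowhere-zero section $u$ of $\xi|_\Sigma$.

> **Theorem.**
>
> **(A)** (Kawamuro) For every integer solution $(s_j)$ of (1), the braid $b$ has a Seifert surface $\Sigma$ with
> $$
> sl(b,[\Sigma])=-n+a_\sigma+\sum_{j}a_j(1-s_j)-\sum_{j}s_j\sum_{\substack{2\le i\le r\\ i\ne j}}t_{ji}.\tag{2}
> $$
>
> **(B)** For every Seifert surface $\Sigma$ of $b$, the integers $s_j=\gamma_j\cdot\Sigma$ satisfy (1) and (2).

Summing (1) over $j$ gives $\sum_j a_j=\sum_j s_j\sum_{i=2}^r t_{ji}$. Given (1), formula (2) is therefore the same as
$$
sl(b,[\Sigma])=-n+a_\sigma+\sum_j s_j\,(t_{jj}-a_j).\tag{3}
$$
We prove it in this form.

### Previous work

Bennequin [Be] proved the formula for the disc, and Kawamuro and Pavelescu [KP] treated the annulus and the pair of pants. I know of two proofs for all planar pages.

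* Part (A) is the main theorem of Kawamuro [K]. She first stabilizes the braid to make all $s_j\ge0$. She then builds $\Sigma$ from discs, bands, annuli, rectangles and two kinds of tunnels, by induction on a Dehn twist factorization of $\phi$. Finally she counts the singularities of its characteristic foliation.
* Ito and Kawamuro proved a formula for pages of any genus and deduced the planar one from it [IK1, Theorem 3.10 and Corollary 3.17]; see also [IK2]. They use open book foliations, normal forms of multicurves, and a function on the mapping class group that counts saddles of cobordisms between multicurves. Their theorem is more general, and its positive-genus case is not reproved here.

Durst and Kegel [DK] give a related formula for transverse knots presented in contact surgery diagrams.

### What is new

The contribution is the proof. The single explicit function (4) below replaces the construction of the surface, and one lemma on winding numbers replaces the count of singularities. There are no surface foliations, cut-and-paste operations, stabilizations or contact surgeries, and there is no induction on the monodromy. No earlier self-linking formula is used, not even Bennequin's. Part (B) takes only a few more lines; compare the discussion of Seifert classes in [IK2, §1].

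The ingredients have precedents. Filling in the holes and undoing the monodromy underlies the classical description of planar open books by surgery on pure braids; see for example [L]. Encoding a braid as a loop of polynomials is also classical; see [R, BD]. Bennequin's formula is derived from an explicit vector field in [E]. Vector fields tangent to the pages are used to compute rotation numbers and Euler classes in [EO, DKL].

Beyond basic differential topology, we use one fact: *a diffeomorphism of a closed disc that is the identity near the boundary is smoothly isotopic to the identity through such diffeomorphisms* [Sm]. When $\phi$ is given as a product of Dehn twists, as in [K], even this is elementary. Each twist is undone by rotating the disc that its curve bounds in $\mathbb C$.

## 2. A complex coordinate on the pages

Extend $\phi$ by the identity to all of $\mathbb C$. Choose an open round disc $D_0$, with closure in $\operatorname{int}D$, that contains the holes and the support of $\phi$ but no base point. Choose an isotopy $f_\tau$ of $\mathbb C$ from $f_0=\mathrm{id}$ to $f_1=\phi$ that is the identity outside $D_0$ and is stationary for $\tau$ near $0$ and $1$.

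Since $f_1(x)=f_0(\phi(x))$, the formula
$$
w(x,\tau)=f_\tau(x)
$$
defines a smooth function $w\colon M\setminus B\to\mathbb C$. It restricts to an orientation-preserving coordinate on each page. In this coordinate the strands and the centres of the holes are at
$$
w_k(\tau)=f_\tau(z_k(\tau)),\qquad q_j(\tau)=f_\tau(p_j).
$$

Write $W$ for the winding number about $0$ of a loop in $\mathbb C^*$. For several loops, $W$ is the sum. To treat all binding components together, set $a_1=0$ and $t_{11}=t_{1j}=0$.

**Lemma.** *We have $t_{ij}=t_{ji}$ for $i,j\ge 2$. Suppose that either $i\ge2$ and $x\in H_i$, or $i=1$ and $x\in\gamma_1$. Then, for loops parametrized by $\tau\in[0,1]$:*

* **(a)** $W\big(f_\tau(x)-q_j\big)=t_{ij}$, *if $x\neq p_j$;*
* **(b)** $W\big((df_\tau)_x\,\nu\big)=t_{ii}$ *for every vector $\nu\ne0$;*
* **(c)** $W\big(\prod_k(f_\tau(x)-w_k)\big)=a_i$;
* **(d)** $W\big(\prod_{k\ne l}(w_k-w_l)\big)=a_\sigma$, *the product being over ordered pairs.*

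*Proof.* If $x\in\gamma_1$, then $f_\tau$ is the identity near $x$, and all the numbers $x-q_j$ and $x-w_k$ stay in one open half-plane that omits $0$. This gives (a)–(c) for $i=1$. Now let $i\ge2$.

The map $(y,\tau)\mapsto f_\tau(y)-q_j(\tau)$ has no zero on the rectangle $d_i\times[0,1]$, so its winding number around the boundary is $0$. The side over the endpoint on $\gamma_1$ contributes $0$, as just shown. Hence the winding number along the side over the other endpoint equals that of the cycle $\phi(d_i)-d_i$ about $p_j$. This is $t_{ij}$, because $\gamma_j$ runs clockwise.

The set of pairs of distinct points in $H_i\times H_j$ is connected, so
$$
W\big(f_\tau(x)-f_\tau(y)\big)=t_{ij}\qquad\text{for all distinct }x\in H_i,\ y\in H_j .
$$
This proves (a) and the symmetry. Taking $j=i$ and passing to the limit in $(f_\tau(x+\varepsilon\nu)-f_\tau(x))/\varepsilon$ proves (b) for $x\in\operatorname{int}H_i$. By continuity, (b) holds on all of $H_i$.

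For (c) and (d), consider the nowhere-zero functions
$$
\prod_k\big(f_\lambda(x)-f_\lambda(z_k(\tau))\big),\qquad \prod_{k\ne l}\big(f_\lambda(z_k(\tau))-f_\lambda(z_l(\tau))\big)
$$
on the square $0\le\lambda,\tau\le1$. We want their winding numbers along the diagonal, which is homotopic to the side $\lambda=0$ followed by the side $\tau=1$. The second side contributes $0$: the base points stay fixed outside $D_0$, while $f_\lambda(x)$ moves inside $D_0$.

It remains to treat $\prod_k(x-z_k)$ and $\prod_{k\neq l}(z_k-z_l)$, one letter of the braid word at a time. By the definition of the generators, $\sigma_m$ contributes $0$ to the first winding number and $1$ to the second. The letter $\rho_j$ contributes $\delta_{ij}$ to the first and $0$ to the second. ∎

## 3. Proof of the theorem

Near $\gamma_i$ in $S$, use coordinates $(\theta,h)$, where $\theta\in\mathbb R/\mathbb Z$ increases along $\gamma_i$ and $h$ is the distance to $\gamma_i$. Then $(\theta,\,he^{2\pi\mathrm i\tau})$ are positively oriented coordinates on a thin solid torus $N_i\subset M$ around $\gamma_i$, disjoint from $b$. In $N_i$, let $\mu_i=\{x\}\times[0,1]$ be a meridian, and let $\gamma_i'$ be a parallel copy of $\gamma_i$ in the page $\tau=0$. By continuity, the Lemma also applies to this point $x$ near $\gamma_i$.

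### Step 1. The Seifert surface

Given integers $s_2,\dots,s_r$, put $s_1=n-\sum_j s_j$. Define a smooth function on $M\setminus B$ by
$$
\boxed{\;F=\frac{\prod_{k}\big(w-w_k(\tau)\big)}{\prod_{j}\big(w-q_j(\tau)\big)^{s_j}}\;}\tag{4}
$$
On each page, $F$ is holomorphic in $w$ and has simple zeros exactly at the points of $b$. So $0$ is a regular value, $F^{-1}(0)=b$, and $F$ has winding number $1$ on each positive meridian of $b$.

The argument principle on the page $\tau=0$ gives the first formula below. Parts (a) and (c) of the Lemma give the second:
$$
W(F|_{\gamma_i'})=s_i,\qquad W(F|_{\mu_i})=a_i-\sum_j t_{ij}s_j\qquad(1\le i\le r).\tag{5}
$$

Now assume (1). By the symmetry of $(t_{ij})$, we have $W(F|_{\mu_i})=0$ for every $i$. On $N_i\setminus\gamma_i$ we can therefore write $F=\exp(2\pi\mathrm i s_i\theta+g_i)$, with $g_i$ smooth and single-valued. Multiply $g_i$ by a cutoff function equal to $0$ near $\gamma_i$ and to $1$ near $\partial N_i$. The modified function extends to a smooth map $F\colon M\to\mathbb C$, with the same zero set and the same winding numbers.

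By Sard's theorem, choose $c\in S^1$ that is a regular value of $F/|F|$ both on $M\setminus b$ and on $B$. Then
$$
\Sigma=F^{-1}\big([0,\infty)\,c\big)
$$
is a compact embedded surface with boundary $b$, transverse to $B$. Co-orient it by increasing $\arg F$. Then
$$
C\cdot\Sigma=W(F|_C)\qquad\text{for every 1-cycle }C\text{ in }M\setminus(b\cup B).\tag{6}
$$
Each positive meridian of $b$ has intersection number $+1$ with $\Sigma$, so $\partial\Sigma=b$ as oriented links. By (5) and (6),
$$
\gamma_i\cdot\Sigma=s_i\qquad(1\le i\le r).\tag{7}
$$

If Seifert surfaces are required to be connected, join the components by tubes, starting each tube on a component with boundary. That end of the tube can be slid around $b$ to either side of the surface, so the orientations can always be matched. This changes neither $[\Sigma]$ nor (6).

### Step 2. The horizontal push-off

Let $v$ be the vector field on $M\setminus B$ that is tangent to the pages and satisfies $dw(v)=1$. The push-off $b^v$ has strands $w=w_k(\tau)+\varepsilon$ for a small $\varepsilon>0$. By (6), $b^v\cdot\Sigma$ is the winding number of the product of the values of $F$ on these strands. That product is
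$$
\varepsilon^n\,\prod_{k\ne l}(w_k+\varepsilon-w_l)\;\prod_j\Big(\prod_k(w_k+\varepsilon-q_j)\Big)^{-s_j}.
$$
Discard the constant $\varepsilon^n$ and let $\varepsilon\to0$. Part (d) of the Lemma, and part (c) with $x=p_j$, give
$$
b^v\cdot\Sigma=a_\sigma-\sum_j s_ja_j.\tag{8}
$$

### Step 3. The correction at the binding

Choose a vector field $X$ on $M$ such that

* $\alpha(X)>0$ on $M$, and $d\tau(X)>0$ on $M\setminus B$;
* $X$ is tangent to $b$, and $X=\partial_\theta+\partial_\tau$ near $B$.

The two inequalities are convex conditions. They hold for the Reeb field everywhere, and near $b$ for any extension of the positive tangent field of $b$. They hold near $B$ for $\partial_\theta+\partial_\tau$, because the rotation field $\partial_\tau$ vanishes on $B$. So a partition of unity produces $X$.

Let $E=TM/\mathbb RX$, oriented so that $X$ followed by a positive basis of $E$ orients $M$. Any oriented plane positively transverse to $X$ projects isomorphically to $E$, preserving orientation. Thus $E$ is identified with $\xi$ everywhere, with the tangent planes of the pages on $M\setminus B$, and with the tangent planes of the meridian discs $\{\theta=\text{const}\}$ near $B$. Along $b$, it is the normal bundle of $b$. In particular, $v$ is a nowhere-zero section of $E$ over $M\setminus B$.

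We compute the index of this section around $\gamma_i$, taking $\mu_i$ small. Along $\mu_i$, the radial field $\partial_h$ is tangent both to the pages and to the meridian disc.

* Relative to a Cartesian frame of the meridian disc, $\partial_h$ turns once.
* Relative to $v$, it turns $t_{ii}$ times. Indeed, $dw$ sends $v$ to $1$ and $\partial_h$ to $(df_\tau)_x\partial_h$, so this is part (b) of the Lemma.

Hence $v$ turns $1-t_{ii}$ times along $\mu_i$, relative to a frame of $E$ that extends across the binding.

Let $u$ be a nowhere-zero section of $\xi|_\Sigma\cong E|_\Sigma$. Regard $E$ as a complex line bundle, and write $v=gu$ with $g\colon\Sigma\setminus B\to\mathbb C^*$. A small positively oriented circle in $\Sigma$ around a point of $\gamma_i\cap\Sigma$ of sign $\pm$ is locally homotopic to $\pm\mu_i$. So $g$ has winding number $\pm(1-t_{ii})$ on it. The sum of all these circles is homologous to $b$ in $\Sigma\setminus B$. By (7),
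$$
W(g|_b)=\sum_{i=1}^r(1-t_{ii})\,s_i=n-\sum_j s_jt_{jj}.\tag{9}
$$

Each positive turn of a framing adds a positive meridian to the push-off. Therefore $b^v\cdot\Sigma=b^u\cdot\Sigma+W(g|_b)$, and (8) and (9) give
$$
sl(b,[\Sigma])=b^u\cdot\Sigma=\Big(a_\sigma-\sum_j s_ja_j\Big)-\Big(n-\sum_j s_jt_{jj}\Big).
$$
This is (3), which proves (A). ∎

### Proof of (B)

Let $\Sigma$ be any Seifert surface of $b$, perturbed to be transverse to $B$. Define $F$ by (4), with $s_j=\gamma_j\cdot\Sigma$.

The space $M\setminus(b\cup B)$ fibres over the circle, with fibre the $n$-punctured page. Its first homology is therefore generated by $\mu_1$, the curves $\gamma_2',\dots,\gamma_r'$, and the meridians of $b$. On these generators both sides of (6) take the values $0$, $s_j$ and $1$ respectively. So (6) holds for $\Sigma$, and hence so does (7).

Each $\mu_i$ bounds a disc disjoint from $b$, so $\mu_i\cdot\Sigma=0$. By (5) and (6), this gives (1). Steps 2 and 3 used only the properties (6) and (7) of $\Sigma$, so (3) holds, and with it (2). ∎
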